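\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amsthm,amssymb,enumitem,fullpage}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{rem}[theo]{Remark}
\newtheorem{exe}[theo]{Example}
\numberwithin{equation}{section}
\setlist[enumerate]{label=\rm(\roman*),itemsep=1pt}
\newcommand{\R}{\mathbb R}
\newcommand{\EE}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\bu}{\mathbf u}
\newcommand{\bv}{\mathbf v}
\newcommand{\bK}{\mathbf K}
\newcommand{\cS}{\mathcal S}
\newcommand{\cR}{\mathcal R}
\newcommand{\one}{\mathbf 1}
\newcommand{\BV}{\mathrm{BV}}
\newcommand{\Err}{\mathrm{Err}}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\Var}{Var}

\title{Sharp error bounds for $p$-Laplacian evolution problems\\ on sparse random graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

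\begin{document}
\maketitle

\begin{abstract}
We study the backward Euler scheme for the nonlocal $p$-Laplacian evolution problem on a random graph with $n$ vertices and density parameter $\rho_n$. For $p>1$, we show that the error caused on $[0,T]$ by sampling the edges is of order $(T/(n\rho_n))^{1/2}$, with a constant that does not depend on the kernel. The bound holds with probability at least $1-e^{-n}$, simultaneously for all bounded data and all $T$. For $p=1$ it is false: the kernel-free exponent is $1/3$, and $1/4$ if the data may depend on the graph, while $1/2$ persists for a fixed integrable graphon and fixed data. All these exponents are optimal. We deduce that for every $p\ge1$, every $L^1$ graphon and all $L^2$ data, the discrete solutions converge almost surely as soon as $n\rho_n\to+\infty$, and that this condition is necessary. Non-integrable kernels, such as that of the fractional $p$-Laplacian, are also covered. This strengthens the main theorem of El Bouchairi, Fadili and Elmoataz and answers their question on estimates with probability one.
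\end{abstract}

\noindent\textbf{Key words.} Nonlocal diffusion; $p$-Laplacian; total variation flow; sparse random graphs; graphons.

\noindent\textbf{AMS subject classifications.} 65M15, 47H20, 45G10, 05C80.

\section{Introduction}
\subsection{Problem formulation}

Let $\Omega=[0,1]$, $p\in[1,+\infty[$ and $T>0$. We are concerned with the approximation on random graphs of
\begin{equation}\tag{$\mathcal P$}\label{P}
\begin{cases}
\partial_tu(x,t)=\int_\Omega K(x,y)\Psi\big(u(y,t)-u(x,t)\big)\,dy+f(x,t),&x\in\Omega,\ t\in\,]0,T],\\
u(\cdot,0)=g,
\end{cases}
\end{equation}
where $g\in L^2(\Omega)$, $f\in L^1([0,T];L^2(\Omega))$ and $\Psi(s)=|s|^{p-2}s$. For $p=1$, $\Psi(s)$ stands for an element of $\partial|\cdot|(s)$. This problem is the gradient flow in $L^2(\Omega)$ of
\[
E_K(w)=\frac1{2p}\int_{\Omega^2}K|\nabla w|^p,\qquad \nabla w(x,y)=w(y)-w(x).
\]
We always assume the first two conditions below. The third is used only in Theorem~\ref{thm:limit}.
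\begin{enumerate}[label=(\textbf{H.\arabic*})]
\item $K$ is measurable, nonnegative and symmetric.
\item $\int_{\Omega^2}K(x,y)|x-y|^p\,dx\,dy<+\infty$.
\item Every $w\in L^2(\Omega)$ is an $L^2$ limit of Lipschitz functions $w_m$ with $\limsup_mE_K(w_m)\le E_K(w)$.
\end{enumerate}
All three hold for every $L^1$ graphon, that is, every integrable $K$ satisfying (H.1): truncate $w$, mollify, and use dominated convergence. They also hold for the fractional kernel $|x-y|^{-1-\sigma p}$, $\sigma\in\,]0,1[$, by truncation and the density of smooth functions in $W^{\sigma,p}(0,1)$.

The discrete problem is the backward Euler scheme, with time step at most $\tau$, on a graph in which $i$ and $j$ are joined with probability $\min(\rho_n\bK_{ij},1)$, where $\bK$ is a discretization of $K$.

\subsection{Contributions}

Our starting point is the main theorem of El Bouchairi, Fadili and Elmoataz \cite[Section~7]{EFE}. It assumes $p>1$, $\sup_x\|K(x,\cdot)\|_{L^2}<+\infty$ and $n\rho_n\gg(\log n)^\gamma$ for some $\gamma>1$. For $\beta\in\,]0,1[$, it gives an error bound with probability at least $1-(n\rho_n)^{\beta-1}$. That bound carries a factor $e^{T/2}$ and consists of $(n\rho_n)^{-\beta/2}$, a power of $\tau$, and the approximation errors of the kernel and the data. Whether probability one can be reached is left open there.

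Let $\cS$ be the sampling error, namely the largest $L^2$ distance on $[0,T]$ between the scheme on the random graph and the scheme with averaged weights. Put $\lambda=T/(n\rho_n)$. We prove the following.
\begin{enumerate}
\item For $p>1$, $\cS=O(\lambda^{1/2})$, with no assumption on $\bK$, $n$ or $\rho_n$. This holds in mean square for $L^p$ data. For bounded data it holds on a single event of probability at least $1-e^{-n}$, so the data may depend on the graph (Theorem~\ref{thm:p}).
\item For $p=1$, the corresponding bounds are $\lambda^{1/3}$ and $\lambda^{1/4}$. For a fixed $L^1$ graphon and fixed bounded data, $\cS=O((n\rho_n)^{-1/2})$ almost surely (Theorem~\ref{thm:one}).
\item None of the exponents $1/2$, $1/3$, $1/4$ can be improved (Theorem~\ref{thm:lower}).
\item The resulting bound on the total error contains the one of \cite{EFE}, has no exponential factor, and is of first order in $\tau$ under the hypotheses made there (Theorem~\ref{thm:main}).
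\item Almost sure convergence holds for all $p\ge1$ and all $L^2$ data under (H.1)--(H.3) when $n\rho_n\to+\infty$. For $L^1$ graphons this condition is necessary (Theorem~\ref{thm:limit}).
\end{enumerate}

\subsection{Relation to prior work}

Problem \eqref{P} is studied at length in \cite{AMRT}. Its discretization with bounded kernels was analysed in \cite{HFE}, and on random graphs in \cite{HFCE}. The approach of \cite{EFE} was carried over to localizing kernels in \cite{WFT}. The graph model goes back to \cite{BCCZ}. For Lipschitz interactions, $\rho_n=n^{-\gamma}$ and kernels with $\sup_x\|K(x,\cdot)\|_{L^4}<+\infty$, the almost sure sampling rate $n^\delta(n\rho_n)^{-1/2}$, $\delta>0$, is obtained in \cite{KVM}. A fractional $p$-Laplacian is derived from a different random model, with ergodic conductances, in \cite{FH}.

We borrow several ideas. The comparison with an averaged scheme is used in \cite{KVM,EFE}. Continuity with respect to the cut norm is known for Lipschitz interactions \cite{DM} and for linear diffusion with reaction \cite{ZSD}; Proposition~\ref{prop:kernel} extends it to all $p\ge1$. The time discretization estimate of Proposition~\ref{prop:time} is not new \cite{Rulla,NSV}. Lemma~\ref{lem:offset} is a version of the offset bounds of statistical learning \cite{LRS,PZ}.

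The new point is the treatment of the sampling noise. Its $L^2$ norm grows with the degrees, so estimating that norm directly gives constants that depend on the kernel. We pay for the noise with the dissipation instead, which leaves a cost proportional to the number of vertices, whatever the number of edges.

\subsection{Paper organization}

Section~\ref{sec:prelim} fixes the notation. Section~\ref{sec:model} introduces the graph model and proves two deviation estimates. Sections~\ref{sec:wp} and~\ref{sec:det} contain the deterministic material. The sampling error is bounded from above and below in Section~\ref{sec:sampling}, and Section~\ref{sec:appl} draws the consequences for graph sequences.

\section{Preliminaries}\label{sec:prelim}
\subsection{Basic notations}

The letters $C,c$ denote positive constants that depend only on $p$, unless stated otherwise. We write $\|\cdot\|_q$ for the norm of $L^q(\Omega)$ or $L^q(\Omega^2)$, and $|\cdot|_q$ for the unnormalized $\ell^q$ norm on $\R^n$. For a function $H$ on $\Omega^2$,
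\[
\|H\|_{q,r}=\big\|x\mapsto\|H(x,\cdot)\|_r\big\|_q,\qquad
\|H\|_\square=\sup_{S,S'\subset\Omega}\Big|\int_{S\times S'}H\Big|,
\]
where the cut norm $\|H\|_\square$ is taken to be $+\infty$ if $H\notin L^1$. We abbreviate $L^q([0,T];L^2(\Omega))$ as $L^qL^2$. We set $\|f\|_{\BV}=\|f(0)\|_2+\Var(f)$, where $\Var(f)$ is the total variation of $t\mapsto f(t)\in L^2(\Omega)$. The size of the data is measured by
\[
G_q=\|g\|_q+\int_0^T\|f(t)\|_q\,dt,\qquad q\in[1,+\infty].
\]
Given a partition $0=t_0<\dots<t_N=T$, let $\tau_k=t_k-t_{k-1}$ and $\tau=\max_k\tau_k$. Let $f^k$ be the mean of $f$ on $]t_{k-1},t_k]$, and let $\bar f=f^k$ on that interval.

\subsection{Projector and injector}

Split $\Omega$ into $n$ equal cells. The projector $P_n$ maps a function on $\Omega$ or $\Omega^2$ to the vector or matrix of its cell averages. The injector $I_n$ maps a vector or matrix to the corresponding step function. By the inequalities of Jensen and Minkowski, $I_nP_n$ does not increase the norms $\|\cdot\|_q$ and $\|\cdot\|_{q,r}$. For $\mathbf w\in\R^n$ we write $\|\mathbf w\|=\|I_n\mathbf w\|_2=n^{-1/2}|\mathbf w|_2$.

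\subsection{Sums of independent variables}

Let $X$ be a sum of independent centered variables bounded by $1$ in absolute value, with variance $\sigma^2$. Bernstein's inequality \cite[Chapter~2]{BLM} gives
\begin{equation}\label{bern}
\PP\big(|X|>\sigma\sqrt{2z}+z\big)\le2e^{-z},\qquad z>0.
\end{equation}
Expanding the fourth power and using H\"older's inequality, we also have
\begin{equation}\label{mom}
\EE X^4\le3\sigma^4+\sigma^2,\qquad \EE|X|\ge\sigma^2(3\sigma^2+1)^{-1/2}.
\end{equation}

\section{The sparse graph model}\label{sec:model}
\subsection{The random and averaged schemes}

We index pairs of vertices by $e=(i,j)$ with $i<j$, and set $\nabla_e\mathbf w=\mathbf w_j-\mathbf w_i$.

\begin{defi}
Let $\rho=\rho_n>0$ and let $\bK\in[0,+\infty]^{n\times n}$ be symmetric. Put $\pi_{ij}=\min(\rho\bK_{ij},1)$ and $K_n=\rho^{-1}I_n\pi$. The random graph has a symmetric adjacency matrix $A$ with zero diagonal, whose entries $A_e$ are independent Bernoulli variables with means $\pi_e$.
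\end{defi}

The scheme on this graph is
\begin{equation}\tag{$\mathcal P_n$}\label{Pn}
\frac{\bu^k_i-\bu_i^{k-1}}{\tau_k}=\frac1{n\rho}\sum_jA_{ij}\Psi(\bu^k_j-\bu^k_i)+(P_nf^k)_i,\qquad\bu^0=P_ng .
\end{equation}
For $p=1$ the subgradients are chosen antisymmetric in $(i,j)$. The \emph{averaged scheme}, with solution $\bv^k$, is obtained by replacing $A$ with $\pi$. We define
\[
\cS=\max_k\|\bu^k-\bv^k\|,\qquad h_k=\frac{\tau_k}{n\rho},\qquad\lambda=\sum_kh_k=\frac T{n\rho}.
\]

\subsection{Deviation estimates}

Let $\eta\in\,]0,1]$, let $b=(b_e)$ be deterministic with $|b_e|\le1$, and let $R\subset[n]$. Define
\[
\Gamma_R(b)=\sup_\zeta\Big\{\sum_e(\pi_e-A_e)b_e\nabla_e\zeta-\eta\sum_eA_e(b_e\nabla_e\zeta)^2\Big\}\ge0,
\]
where $\zeta$ ranges over the vectors of $[-\frac12,\frac12]^n$ supported in $R$.

\begin{lem}\label{lem:offset}
We have $\EE\exp(\eta\Gamma_R(b)/88)\le e^{4|R|}$.
\end{lem}

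\begin{proof}
We may assume $m=|R|\ge1$. Fix $x>0$ and set $z=6m+x$ and $r=64z/\eta^2$. Write $y_e(\zeta)=b_e\nabla_e\zeta$ and
\[
Q(\zeta)=\sum_e\pi_ey_e(\zeta)^2,\quad L(\zeta)=\sum_e(\pi_e-A_e)y_e(\zeta),\quad B(\zeta,\zeta')=\sum_e(\pi_e-A_e)y_e(\zeta)y_e(\zeta').
\]
The set $\mathcal B=\{\zeta\in[-\frac12,\frac12]^R:Q(\zeta)\le r\}$ is the unit ball of a norm on $\R^R$. It therefore contains a $\frac14$-net for this norm with at most $9^m$ points.

For $\zeta,\zeta'\in\mathcal B$, both $L(\zeta)$ and $B(\zeta,\zeta')$ satisfy \eqref{bern} with $\sigma^2\le r$. Moreover $\sqrt{2rz}+z\le13z/\eta$. Hence $|L|$ and $|B|$ are at most $13z/\eta$ on the net, outside an event of probability $2(9^m+81^m)e^{-z}\le e^{-x}$. By linearity and bilinearity, we then have $|L|\le\frac43\cdot13z/\eta$ on $\mathcal B$ and $|B|\le2\cdot13z/\eta$ on $\mathcal B^2$.

The function to be maximized is $F(\zeta)=L(\zeta)+\eta B(\zeta,\zeta)-\eta Q(\zeta)$. Thus $F\le44z/\eta-\eta Q$ on $\mathcal B$, and $F<0$ at the points of $\mathcal B$ where $Q=r$. Since $F$ is concave and $F(0)=0$, it is also negative at the points of the cube where $Q>r$. We have shown that
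\[
\PP\big(\eta\Gamma_R(b)>44(6m+x)\big)\le e^{-x}.
\]
Integrating in $x$ gives $\EE\exp(\eta\Gamma_R(b)/88)\le2e^{3m}\le e^{4m}$.
\end{proof}

The next lemma removes the constraint on the size of the test vector.

\begin{lem}\label{lem:unb}
Let $p>1$ and $V\subset[n]$. Suppose that $b_e=0$ unless both ends of $e$ lie in $V$. There is a random variable $\Theta\ge0$ with $\EE\Theta\le C|V|$ such that, for all $\xi\in\R^n$,
\[
\sum_e(\pi_e-A_e)b_e\nabla_e\xi-\eta\sum_eA_eb_e^2\min\big(|\nabla_e\xi|,|\nabla_e\xi|^2\big)\le\Theta+C\sum_{i\in V}|\xi_i|^p .
\]
Here $C$ depends only on $p$ and $\eta$.
\end{lem}

\begin{proof}
We may assume that $\xi$ is supported in $V$. For integers $j\ge0$, the vector
\[
\zeta^{j,\pm}=\pm\min\big((\pm\xi-j/2)_+,\tfrac12\big)
\]
is supported in $R_j^\pm=\{i:\pm\xi_i>j/2\}$. These vectors add up to $\xi$, and each is a nondecreasing function of $\xi$. Hence $\sum_{j,\pm}|\nabla_e\zeta^{j,\pm}|=|\nabla_e\xi|$, and
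\[
\sum_{j,\pm}|\nabla_e\zeta^{j,\pm}|^2\le\min(|\nabla_e\xi|,|\nabla_e\xi|^2).
\]
The left-hand side of the claim is therefore at most $\sum_{j,\pm}\Gamma_{R_j^\pm}(b)$. Let
\[
Y_j=\max_{R\subset V}\big\{\eta\Gamma_R(b)/88-(4+j^{p-1})|R|\big\}\ge0 .
\]
By Jensen's inequality and Lemma~\ref{lem:offset},
\[
\EE Y_j\le\log\sum_{R\subset V}e^{-j^{p-1}|R|}\le|V|e^{-j^{p-1}},
\]
which is summable in $j$. Since $\sum_{j,\pm}(4+j^{p-1})|R_j^\pm|\le C\sum_{i\in V}(1+|\xi_i|^p)$, we can take $\Theta=C(|V|+\sum_jY_j)$.
\end{proof}

\section{Well-posedness}\label{sec:wp}

The functional $E_K$ is convex and lower semicontinuous on $L^2(\Omega)$, and its domain is dense by (H.2). By \cite[Th\'eor\`emes~3.4 and~3.6]{Brezis}, the problem
\[
u'+\partial E_K(u)\ni f,\qquad u(0)=g,
\]
has a unique weak solution $u\in C([0,T];L^2(\Omega))$. It is a strong solution, with $u'\in L^2L^2$, if $E_K(g)<+\infty$ and $f\in L^2L^2$. This is our notion of solution of \eqref{P}. The backward Euler iterates for $(K,f,g)$ are
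\[
U^0=g,\qquad U^k=(\mathrm{Id}+\tau_k\partial E_K)^{-1}(U^{k-1}+\tau_kf^k).
\]
Both $u$ and $U^k$ satisfy the \emph{contraction property}: replacing $(f,g)$ by $(\tilde f,\tilde g)$ moves them by at most $\|g-\tilde g\|_2+\|f-\tilde f\|_{L^1L^2}$ in $L^2(\Omega)$. Under the hypotheses of \cite{EFE}, the resolvent used there agrees with ours on bounded functions, so the two notions of solution coincide.

For a step kernel, Jensen's inequality gives $E_K(I_nP_nw)\le E_K(w)$, so the resolvent maps step functions to step functions. Thus $I_n\bu^k$ and $I_n\bv^k$ are the iterates for the kernels $\rho^{-1}I_nA$ and $K_n$, with data $(I_nP_nf,I_nP_ng)$. In particular they are uniquely defined.

Write $\omega_e^k=\Psi(\nabla_e\bu^k)$ and $a_e^k=\Psi(\nabla_e\bv^k)$ for the values that occur in the two schemes. For fixed data, $a^k$ is deterministic. For all $\phi\in\R^n$,
\begin{equation}\label{weak}
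\langle\bv^k-\bv^{k-1}-\tau_kP_nf^k,\phi\rangle+h_k\sum_e\pi_ea^k_e\nabla_e\phi=0,
\end{equation}
and the same identity holds for $(\bu,A,\omega)$.

\begin{lem}\label{lem:apriori}
\begin{enumerate}
\item For $q\in[1,+\infty]$, we have $\|U^k\|_q\le G_q$. In particular $|\bu^k|_q$ and $|\bv^k|_q$ are at most $n^{1/q}G_q$.
\item For $q\in\,]1,+\infty[$ and $\Psi_q(s)=|s|^{q-2}s$, we have
\[
\sum_kh_k\sum_e\pi_ea_e^k\nabla_e\Psi_q(\bv^k)\le nG_q^q,
\]
and likewise for $(\bu,A,\omega)$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) This is the usual complete accretivity argument \cite{AMRT}. Let $\chi$ be nondecreasing and $1$-Lipschitz, with $\chi(0)=0$. Then $E_K(w-\chi(w))\le E_K(w)$. So if $z-w\in\tau_k\partial E_K(w)$, we have $\int(z-w)\chi(w)\ge0$. This gives $\int j(w)\le\int j(z)$ for every convex $j$ with $j(0)=j'(0)=0$ and $j'$ Lipschitz. By approximation $\|w\|_q\le\|z\|_q$, and we conclude by induction on $k$.

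(ii) Take $\phi=\Psi_q(\bv^k)$ in \eqref{weak}. By convexity, $\langle\bv^k-\bv^{k-1},\phi\rangle\ge\frac1q(|\bv^k|_q^q-|\bv^{k-1}|_q^q)$. Sum over $k$, and bound the source term by H\"older's inequality and (i).
\end{proof}

\section{Deterministic estimates}\label{sec:det}
\subsection{Change of kernel}

Let $r=\max(2,2p-2)$ and
\[
\mathcal D(H)=\min\Big\{\big(TG_\infty^p\|H\|_\square\big)^{1/2},\ TG_\infty^{p-1}\|H\|_{2,1},\ TG_r^{p-1}\|H\|_{\infty,2}\Big\},
\]
where a term is read as $+\infty$ if one of its norms is infinite.

\begin{prop}\label{prop:kernel}
Let $U^k$ and $\tilde U^k$ be the iterates for two kernels $K$ and $\tilde K$ with the same data. Then $\max_k\|U^k-\tilde U^k\|_2\le C\mathcal D(K-\tilde K)$.
\end{prop}

\begin{proof}
Let $H=K-\tilde K$ and $\xi^k=U^k-\tilde U^k$. Whenever one of the three terms of $\mathcal D(H)$ is finite, $E_{|H|}$ is finite at $U^k$ and $\tilde U^k$, by Lemma~\ref{lem:apriori}(i) and H\"older's inequality. Adding the two subgradient inequalities then gives
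\[
\tfrac12\|\xi^k\|_2^2-\tfrac12\|\xi^{k-1}\|_2^2\le\tau_k\big(E_H(\tilde U^k)-E_H(U^k)\big).
\]
For real numbers $\alpha,\alpha'$ we have
\[
(\alpha-\alpha')_+^p=\int\one_{\{\alpha>s\}}\one_{\{\alpha'\le s'\}}\,d\nu(s,s'),
\]
where $d\nu=p(p-1)(s-s')^{p-2}\one_{\{s>s'\}}\,ds\,ds'$ if $p>1$, and $\nu$ is the measure $ds$ on $\{s=s'\}$ if $p=1$. The $\nu$-mass of $[-M,M]^2$ is $(2M)^p$. By the symmetry of $H$, it follows that $|E_H(w)|\le(2M)^p\|H\|_\square$ when $|w|\le M$. Summing over $k$ gives the first bound.

For the other two, put $m=\max(|\nabla U^k|,|\nabla\tilde U^k|)$. Then
\begin{align*}
|E_H(\tilde U^k)-E_H(U^k)|&\le\int_{\Omega^2}|H|\,m^{p-1}|\xi^k(x)|\,dx\,dy\\
&\le\min\big\{(2G_\infty)^{p-1}\|H\|_{2,1},\,(4G_r)^{p-1}\|H\|_{\infty,2}\big\}\|\xi^k\|_2 .
\end{align*}
Sum over $k$ and divide by $\max_k\|\xi^k\|_2$.
\end{proof}

\subsection{Backward Euler discretization}

Let $\mathcal T=\sup_k\sup_{t\in]t_{k-1},t_k]}\|U^k-u(t)\|_2$. We include the short proof of the following estimates, which follows \cite{NSV}.

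\begin{prop}\label{prop:time}
\begin{enumerate}
\item If $E_K(g)<+\infty$ and $f\in L^2L^2$, then
\[
\mathcal T\le\|f-\bar f\|_{L^1L^2}+3\tau^{1/2}\big(E_K(g)+\|f\|_{L^2L^2}^2\big)^{1/2}.
\]
\item If $y^0\in\partial E_K(g)$ and $\|f\|_{\BV}<+\infty$, then $\mathcal T\le3\tau(\|y^0\|_2+\|f\|_{\BV})$.
\end{enumerate}
\end{prop}

\begin{proof}
By contraction, we may replace $f$ with $\bar f$ in \eqref{P} at the cost $\|f-\bar f\|_{L^1L^2}$, which is at most $\tau\Var(f)$. Set
\[
\delta^k=\frac{U^k-U^{k-1}}{\tau_k},\qquad y^k=f^k-\delta^k\in\partial E_K(U^k),\qquad
\beta_k=E_K(U^{k-1})-E_K(U^k)+\tau_k\langle y^k,\delta^k\rangle .
\]
Note that $\beta_k\ge0$. Let $U$ be the piecewise linear interpolant of the $U^k$. On $]t_{k-1},t_k[$, the subgradient inequalities at $u(t)$ and $U^k$, together with convexity, give
\[
\tfrac12\tfrac d{dt}\|U-u\|_2^2\le E_K(U)-E_K(U^k)-\langle y^k,U-U^k\rangle\le\frac{t_k-t}{\tau_k}\beta_k .
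\]
Thus $\|U-u\|_2^2\le\sum_k\tau_k\beta_k$. Moreover $\|U-U^k\|_2\le\tau_k\|\delta^k\|_2$ on this interval.

(i) By Young's inequality, $\sum_k\beta_k+\frac12\sum_k\tau_k\|\delta^k\|_2^2\le E_K(g)+\frac12\|f\|_{L^2L^2}^2$. The claim follows.

(ii) Put $f^0=0$, $\delta^0=-y^0$ and $B=\|y^0\|_2+\|f\|_{\BV}$. The subgradient inequality at $U^{k-1}$ yields
\[
0\le\beta_k/\tau_k\le\langle y^k-y^{k-1},\delta^k\rangle=\langle f^k-f^{k-1},\delta^k\rangle-\langle\delta^k-\delta^{k-1},\delta^k\rangle .
\]
Since $\sum_k\|f^k-f^{k-1}\|_2\le\|f\|_{\BV}$, this gives first $\|\delta^k\|_2\le B$, and then $\sum_k\beta_k/\tau_k\le B\|f\|_{\BV}+\frac12\|y^0\|_2^2\le B^2$. The claim follows.
\end{proof}

\begin{rem}\label{rem:dom}
If $x\mapsto\int_\Omega K|\nabla g|^{p-1}dy$ belongs to $L^2(\Omega)$, then $y^0=-\int_\Omega K\Psi(\nabla g)\,dy$, with $\Psi(0)=0$, belongs to $\partial E_K(g)$. This is the case if $g\in L^\infty$ and $\|K\|_{2,1}<+\infty$, or if $g\in L^r$ and $\|K\|_{\infty,2}<+\infty$.
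\end{rem}

\section{Error bounds for the sampling step}\label{sec:sampling}

In this section $n$, $\rho$, $\bK$ and the time partition are arbitrary. Let $\xi^k=\bu^k-\bv^k$. Testing both schemes with $\xi^k$ gives $\frac12|\xi^k|_2^2-\frac12|\xi^{k-1}|_2^2\le h_k\cR_k$, where
\begin{equation}\label{R}
\cR_k=\sum_e(\pi_e-A_e)a_e^k\nabla_e\xi^k-\sum_eA_e(\omega^k_e-a^k_e)\nabla_e\xi^k .
\end{equation}
Each term of the second sum is nonnegative. Since $\xi^0=0$,
\begin{equation}\label{energy}
\frac n2\cS^2\le\sum_kh_k(\cR_k)_+ .
\end{equation}

\subsection{The case $p\in\,]1,+\infty[$}

\begin{lem}\label{lem:psi}
Let $\kappa=\frac12\min(p-1,1)$. For $|x|\le1$ and $s\in\R$, with the convention $0^0=1$,
\[
\big(\Psi(x+s)-\Psi(x)\big)s\ge\kappa|x|^{(p-2)_+}\min(|s|,s^2)\ge\kappa\Psi(x)^2\min(|s|,s^2).
\]
\end{lem}

\begin{proof}
If $p\le2$, then $\Psi'\ge(p-1)(1+|s|)^{p-2}\ge(p-1)/(1+|s|)$ between $x$ and $x+s$. If $p\ge2$ and $y=x+s$, the left-hand side equals
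\[
\tfrac12(|x|^{p-2}+|y|^{p-2})s^2+\tfrac12(|y|^{p-2}-|x|^{p-2})(y^2-x^2)\ge\tfrac12|x|^{p-2}s^2 .
\]
The second inequality holds because $2p-2\ge(p-2)_+$.
\end{proof}

\begin{theo}\label{thm:p}
Suppose that $p\in\,]1,+\infty[$. There is a constant $C$, depending only on $p$, such that the following hold.
\begin{enumerate}
\item $\EE\cS^2\le C\,\dfrac T{n\rho}\,G_p^p$.
\item There is an event of probability at least $1-e^{-n}$ on which
\[
\cS^2\le C\,\frac T{n\rho}\,G_\infty^p
\]
for all $T>0$, all time partitions and all data $(f,g)$ simultaneously.
\end{enumerate}
\end{theo}

\begin{proof}
(i) Fix $k$. Call $e=(i,j)$ \emph{long} if $|\nabla_e\bv^k|\ge\frac12\max(|\bv^k_i|,|\bv^k_j|)$, and \emph{short} otherwise. We estimate the two contributions to \eqref{R} separately.

\emph{Long pairs.} On the compact set $\{\max(|x|,|y|)=1,\ |x-y|\ge\frac12\}$, the ratio $(\Psi(y)-\Psi(x))/\Psi(y-x)$ is continuous and positive. By homogeneity, $(a_e^k)^2\le Ca_e^k\nabla_e\Psi(\bv^k)$ for long $e$. Define $Z^k\in\R^n$ by
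\[
\langle Z^k,\phi\rangle=\sum_{e\text{ long}}(\pi_e-A_e)a_e^k\nabla_e\phi .
\]
The long pairs contribute at most $\langle Z^k,\xi^k\rangle$ to $\cR_k$. By independence, $\EE|Z^k|_2^2\le2\sum_{e\text{ long}}\pi_e(a_e^k)^2$. Hence Lemma~\ref{lem:apriori}(ii) with $q=p$ gives
\begin{equation}\label{long}
\sum_kh_k\EE|Z^k|_2^2\le CnG_p^p .
\end{equation}

\emph{Short pairs.} For $\ell\in\mathbb Z$, let $\Pi_\ell$ be the set of short pairs with $2^{\ell-1}<\max(|\bv_i^k|,|\bv_j^k|)\le2^\ell$. Such a pair satisfies $|\nabla_e\bv^k|\le2^\ell$, and both its ends lie in
\[
V_\ell=\{i:2^{\ell-2}<|\bv_i^k|\le2^\ell\}.
\]
Let $b_e=\Psi(2^{-\ell}\nabla_e\bv^k)$ on $\Pi_\ell$ and $b_e=0$ elsewhere. Apply Lemma~\ref{lem:psi}, and then Lemma~\ref{lem:unb} with $\eta=\kappa$ to the vector $2^{-\ell}\xi^k$. By homogeneity, $\Pi_\ell$ contributes at most
\[
2^{\ell p}\Theta_\ell+C\sum_{i\in V_\ell}|\xi^k_i|^p,\qquad\text{where }\EE\Theta_\ell\le C|V_\ell| .
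\]
Each vertex lies in at most two sets $V_\ell$. So $\Theta^k=\sum_\ell2^{\ell p}\Theta_\ell$ satisfies $\EE\Theta^k\le C|\bv^k|_p^p\le CnG_p^p$. Since $|\xi^k|_p^p\le2^pnG_p^p$, we obtain
\[
\cR_k\le\frac{|\xi^k|_2^2}{4\lambda}+\lambda|Z^k|_2^2+\Theta^k+CnG_p^p .
\]
Insert this in \eqref{energy}. The first term adds up to at most $n\cS^2/4$ and is absorbed on the left. Taking expectations and using \eqref{long} proves (i).

(ii) For any $\bu,\bv\in\R^n$, define $\cR(\bu,\bv)$ by \eqref{R}, with $\xi=\bu-\bv$. This function is homogeneous of degree $p$. By \eqref{energy} and Lemma~\ref{lem:apriori}(i), it is enough to prove that, with probability at least $1-e^{-n}$,
\begin{equation}\label{unif}
\cR(\bu,\bv)\le Cn\qquad\text{for all }\bu,\bv\in[-\tfrac14,\tfrac14]^n .
\end{equation}
We use chaining in $\bv$. For $m\ge0$ let
\[
\bv^{(m)}=2^{-m}\lfloor2^m\bv\rfloor,\qquad s_e^m=\sign(\nabla_e\bv^{(m)})\big(|\nabla_e\bv^{(m)}|-2^{-m}\big)_+ .
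\]
Then $s_e^0=0$. Moreover, $s_e^m$ lies between $0$ and $\nabla_e\bv$, within distance $2^{1-m}$ of the latter. Put $\gamma_m=4p\,2^{-m\min(p-1,1)}$ and $b^m_e=(\Psi(s_e^m)-\Psi(s_e^{m-1}))/\gamma_m$ for $m\ge1$. H\"older continuity of $\Psi$ for $p\le2$, and the mean value theorem for $p\ge2$, give
\[
\Psi(\nabla_e\bv)=\sum_{m\ge1}\gamma_mb_e^m,\qquad|b_e^m|\le|\nabla_e\bv|^{(p-2)_+}\le1 .
\]
By Lemma~\ref{lem:psi}, the second sum in \eqref{R} is at least $\kappa\sum_eA_e(b_e^m\nabla_e\xi)^2$ for every $m$. With $\eta=\kappa/\sum_{m\ge1}\gamma_m\le1$, it follows that
\[
\cR(\bu,\bv)\le\sum_{m\ge1}\gamma_m\Gamma_{[n]}(b^m).
\]
The family $b^m$ is determined by $\bv^{(m)}$, so it takes at most $2^{mn}$ values. By Lemma~\ref{lem:offset} and Markov's inequality, $\eta\Gamma_{[n]}(b^m)\le88(4+3m)n$ for all these values and all $m$, outside an event of probability $\sum_{m\ge1}2^{mn}e^{-3mn}\le e^{-n}$. As $\sum_mm\gamma_m<+\infty$, this proves \eqref{unif}.
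\end{proof}

\subsection{The case $p=1$}

Here $\Psi$ is not strictly monotone, and Lemma~\ref{lem:psi} is of no use. We absorb the noise with the total variation itself. Lemma~\ref{lem:apriori}(ii) with $q=2$ reads
\begin{equation}\label{tv}
\sum_kh_k\sum_eA_e|\nabla_e\bu^k|\le nG_2^2,\qquad\sum_kh_k\sum_e\pi_e|\nabla_e\bv^k|\le nG_2^2 .
\end{equation}

\begin{theo}\label{thm:one}
Suppose that $p=1$. There is an absolute constant $C$ such that the following hold.
\begin{enumerate}
\item $\EE\cS^2\le C\min\big(\lambda^{2/3}G_2^{4/3},\ \lambda T\|K_n\|_1\big)$.
\item There is an event of probability at least $1-e^{-n}$ on which $\cS^2\le C\lambda^{1/2}G_\infty^{3/2}$ for all $T>0$, all time partitions and all data simultaneously.
\item For fixed data and partition, $\cS^2\le C\lambda(G_\infty+T\|K_n\|_1)$ with probability at least $1-e^{-\sqrt n}$.
\end{enumerate}
\end{theo}

\begin{proof}
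Define $Z^k$ by $\langle Z^k,\phi\rangle=\sum_e(\pi_e-A_e)a_e^k\nabla_e\phi$, so that $\cR_k\le\langle Z^k,\xi^k\rangle$. Write $M=G_\infty$. Since $\cS\le2G_2\le2M$, we may assume $\lambda\le G_2$ for the first bound of (i), and $\lambda\le M<+\infty$ in (ii) and (iii).

(i) We have $\EE|Z^k|_2^2\le2\sum_e\pi_e\le\rho n^2\|K_n\|_1$. The second bound follows from \eqref{energy} and the inequality $\cR_k\le|\xi^k|_2^2/(4\lambda)+\lambda|Z^k|_2^2$.

For the first bound, let $\eta\in\,]0,1]$ and $\theta=\eta/4$. For $R\subset[n]$ put
\[
X^\pm_k(R)=\pm\langle Z^k,\one_R\rangle-\eta\sum_eA_e|\nabla_e\one_R| .
\]
If $|y|\le1$, the inequality $e^{-z}\le1-z+z^2$ for $|z|\le1$ gives
\[
\EE e^{\theta(\pi_e-A_e)y-\theta\eta A_e}\le\exp\big(\pi_e(e^{-\theta(y+\eta)}-1+\theta y)\big)\le\exp\big(\pi_e(4\theta^2-\theta\eta)\big)=1 .
\]
Hence $\EE e^{\theta X_k^\pm(R)}\le1$. Set $\beta=\theta/(2\lambda)$ and, for $s>0$,
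\[
Y_k^\pm(s)=\max_R\{\theta X_k^\pm(R)-\beta s|R|\}\ge0 .
\]
Then $\EE Y_k^\pm(s)\le\log\sum_Re^{-\beta s|R|}\le ne^{-\beta s}$. Now take $R=\{i:\pm\xi_i^k>s\}$, integrate over $s>0$ and add the two signs. By the coarea formula,
\[
\langle Z^k,\xi^k\rangle\le\eta\sum_eA_e|\nabla_e\xi^k|+\frac{|\xi^k|_2^2}{4\lambda}+\frac1\theta\sum_\pm\int_0^\infty Y_k^\pm(s)\,ds .
\]
Insert this in \eqref{energy}, and use $|\nabla_e\xi^k|\le|\nabla_e\bu^k|+|\nabla_e\bv^k|$, \eqref{tv} and the fact that $\bv^k$ is deterministic. We get
\[
\tfrac14\EE\cS^2\le2\eta G_2^2+\frac{2\lambda}{\theta\beta}=2\eta G_2^2+\frac{64\lambda^2}{\eta^2}.
\]
It remains to choose $\eta=(\lambda/G_2)^{2/3}$.

(ii) For $R\subset[n]$ let $c_A(R)=\sum_eA_e|\nabla_e\one_R|$ and $c_\pi(R)=\EE c_A(R)$. Apply \eqref{bern} with $z=3n$ to all $2^n$ sets $R$. With probability at least $1-e^{-n}$, for all $R$ and all $\eta\in\,]0,1]$, we have $|c_A-c_\pi|\le\eta c_\pi/2+6n/\eta$. This implies $c_\pi\le2c_A+12n/\eta$, and hence
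\[
|c_A(R)-c_\pi(R)|\le\eta\min\big(c_A(R),c_\pi(R)\big)+12n/\eta .
\]
Since $\omega_e^k$ and $a_e^k$ are subgradients,
\[
\cR_k=\sum_e(\pi_ea_e^k-A_e\omega_e^k)\nabla_e\xi^k\le\sum_e(\pi_e-A_e)\big(|\nabla_e\bu^k|-|\nabla_e\bv^k|\big).
\]
Applying the coarea formula to $\bu^k$ and $\bv^k$, whose values lie in $[-M,M]$, we find
\[
\cR_k\le\eta\sum_eA_e|\nabla_e\bu^k|+\eta\sum_e\pi_e|\nabla_e\bv^k|+48Mn/\eta .
\]
By \eqref{energy} and \eqref{tv}, $\frac12\cS^2\le2\eta M^2+48\lambda M/\eta$. Choose $\eta=(\lambda/M)^{1/2}$.

(iii) Write $Z^k=Z^{k,+}+Z^{k,-}$, where $Z^{k,+}_i$ collects the pairs whose larger end is $i$, and $Z^{k,-}_i$ those whose smaller end is $i$. Each of these two vectors has independent coordinates. Let $\varphi(z)=\min(\lambda z^2,M|z|)$. For $|s|\le2M$ we have $zs\le s^2/(8\lambda)+2\varphi(z)$. So \eqref{energy} gives
\[
n\cS^2\le16\lambda W,\qquad W=\sum_{k,\pm}\frac{h_k}{2\lambda}\sum_i\varphi(Z_i^{k,\pm}).
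\]
Let $\theta=1/(M\sqrt n)$, and let $X$ be one of the $Z_i^{k,\pm}$, with variance $\sigma^2$. Hoeffding's lemma gives $\EE e^{2|X|/\sqrt n}\le C$. By the Cauchy--Schwarz inequality and \eqref{mom},
\[
\EE e^{\theta\varphi(X)}\le1+\theta\lambda\,\EE\big(X^2e^{|X|/\sqrt n}\big)\le\exp\big(C\theta\lambda(1+\sigma^2)\big).
\]
Independence in $i$ and convexity of the exponential now give $\EE e^{\theta W}\le\exp(C\theta\lambda(n+\sum_e\pi_e))$. Thus, with probability at least $1-e^{-\sqrt n}$,
\[
W\le Cn(\lambda+T\|K_n\|_1)+Mn .
\]
Since $\lambda\le M$, this proves (iii).
\end{proof}

\subsection{Optimality of the exponents}

When $f=0$, the two schemes depend only on $\pi$, on $P_ng$ and on the steps $h_k$. Any $\pi$ and $\lambda$ can be realized for a given $T$, by taking $\rho=T/(n\lambda)$ and $\bK=\pi/\rho$.

\begin{theo}\label{thm:lower}
Let $f=0$. The following hold for every time partition.
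\begin{enumerate}
\item Let $p\ge1$ and $T=2^{-p}$. Let $g=1$ on one half of $\Omega$ and $g=-1$ on the other. Let $K(x,y)=2$ if $x,y$ lie in different halves and $K(x,y)=0$ otherwise, and take $\bK=P_nK$. If $n$ is even and $1/n\le\rho\le1/4$, then $\EE\cS^2\ge c\lambda$.
\item Let $p=1$ and $\lambda=1/(100L^3)$, with $L\ge2$ an integer. For arbitrarily large $n$, there are $\pi$ and $g$ with $\|g\|_\infty\le2$ and $\EE\cS^2\ge c\lambda^{2/3}$.
\item Let $p=1$ and $\lambda=1/(2L^2)$, with $L\ge1$ an integer. For arbitrarily large $n$, there are $\pi$ and a datum $g$ depending on the graph, with $\|g\|_\infty\le2$, such that $\PP(\cS^2\ge c\lambda^{1/2})\ge1-C/L$.
\end{enumerate}
\end{theo}

\begin{proof}
(i) Let $D=n\rho$. The degree $d_i$ of vertex $i$ has mean $D$ and variance in $[D/2,D]$. The averaged solution equals $\pm\alpha_k$ on the two halves, where $\alpha_k=\alpha_{k-1}-\tau_k(2\alpha_k)^{p-1}$ and $\alpha_0=1$. In particular $\alpha_k\in[\frac12,1]$.

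We have $|\Psi(s)-\Psi(s')|\le C|s-s'|$ whenever $|s|\le2$ and $1\le|s'|\le2$, also when $p=1$. Subtracting the two schemes and summing over $k$ therefore gives
\[
\lambda|d_i-D|\le|\xi_i^N|+C\sum_kh_k\sum_jA_{ij}\big(|\xi_i^k|+|\xi_j^k|\big).
\]
Average over $i$ and take expectations. By the Cauchy--Schwarz inequality and $\EE d_i^2\le2D^2$,
\[
\lambda\,\EE|d_1-D|\le(1+C\lambda D)(\EE\cS^2)^{1/2}.
\]
As $\lambda D=T$, and $\EE|d_1-D|\ge c\sqrt D$ by \eqref{mom}, the claim follows.

For (ii) and (iii) we use the following observation, where $g$ is identified with the vector $P_ng$. Let $s_k=h_1+\dots+h_k$ and $F_i=\sum_jA_{ij}\sign(g_j-g_i)$. Suppose that $Y\in\R^n$ is such that $\phi^k=g+s_kY$ satisfies $\sign\nabla_e\phi^k=\sign\nabla_eg\ne0$ for all $k$ and all $e$ with $\pi_e>0$. Then $\phi^k$ solves the random scheme with source $(Y-F)/(n\rho)$. By contraction,
\begin{equation}\label{device}
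\cS\ge\|\phi^N-\bv^N\|-\lambda\|F-Y\| .
\end{equation}

(ii) Let $D=L^4$, $m\ge2D$ and $n=3Lm$. Arrange the vertices in a row of blocks: a left reservoir of size $Lm$, then $L$ layers of size $m$, then a right reservoir of size $Lm$. Set $\pi_e=D/m$ between consecutive layers, $\pi_e=D/(Lm)$ between each reservoir and the layer next to it, and $\pi_e=0$ otherwise. Let $g=-1$ on the left reservoir, $g=\ell/L$ on the $\ell$-th layer, and $g=2$ on the right reservoir.

Then $\EE F$ vanishes on the layers and equals $\pm D/L$ on the reservoirs. Since $\lambda D/L=1/100$, we get $\bv^k=g+s_k\EE F$, and the values of $\bv^k$ on adjacent blocks differ by at least $1/L$. Put
\[
Z=F-\EE F,\qquad Z'_i=Z_i\one_{\{\lambda|Z_i|\le1/(3L)\}} .
\]
We may use \eqref{device} with $Y=\EE F+Z'$, which gives $\cS\ge\lambda(\|Z\|-2\|Z-Z'\|)$.

The variance of $Z_i$ is at most $2D$ everywhere and at least $D$ on the layers. So $\EE\|Z\|^2\ge D/3$ and, by \eqref{mom},
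\[
\EE\|Z-Z'\|^2\le(3L\lambda)^2\cdot14D^2=0.0126\,D .
\]
Therefore $(\EE\cS^2)^{1/2}\ge\lambda\sqrt D/3=1/(300L)$, which is a constant multiple of $\lambda^{1/3}$.

(iii) Take $m\ge2L^2$ hubs and $Lm$ couples of leaves, so that $n=(2L+1)m$. Set $\pi_e=L^2/m$ between a hub and a leaf, and $\pi_e=0$ otherwise. Let $g=0$ on the hubs. In each couple, let $g=2$ on the leaf of larger degree and $g=-2$ on the other, with ties broken by the labels. Then $\bv^k=0$ on the hubs and $\bv^k=\pm(2-s_kL^2)$ on the leaves.

For a hub $i$, $F_i$ is a sum of independent terms, one for each couple. Each term has second moment at most $2L^2/m$. By symmetry among the hubs, it has mean $\EE|d-d'|/m$, where $d,d'$ are the two degrees in a couple. So $F_i$ has variance at most $2L^3$ and mean $\mu=L\,\EE|d-d'|$. By \eqref{mom}, $L^2/2\le\mu\le\sqrt2L^2$.

Let $Y=\mu$ on the hubs and $Y_j=-\sign(g_j)L^2$ on the leaves. Then $|\phi^k|\le\lambda\mu<1$ on the hubs and $|\phi^k|\ge3/2$ on the leaves, so \eqref{device} applies. On a leaf $j$, $|F_j-Y_j|$ is the deviation of the degree from its mean $L^2$. Hence
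\[
\|\phi^N-\bv^N\|=\frac{\lambda\mu}{\sqrt{2L+1}}\ge\frac c{\sqrt L},\qquad
\lambda^2\EE\|F-Y\|^2\le\lambda^2\Big(\frac{2L^3}{2L+1}+L^2\Big)\le\frac1{2L^2}.
\]
Markov's inequality concludes the proof.
\end{proof}

\section{Application to random graph sequences}\label{sec:appl}

Let $u$ solve \eqref{P} and let $\bu^k$ solve \eqref{Pn}. Define
\[
\Err_n=\sup_k\sup_{t\in]t_{k-1},t_k]}\|I_n\bu^k-u(t)\|_2,\qquad
\varepsilon_n=\|g-I_nP_ng\|_2+\|f-I_nP_nf\|_{L^1L^2}.
\]
When $K\in L^1$ and $\bK=P_nK$, Jensen's inequality gives, for each of the three norms appearing in $\mathcal D$,
\begin{equation}\label{trunc}
\|K_n-K\|\le\|I_nP_nK-K\|+\|(K-\rho_n^{-1})_+\| .
\end{equation}

\begin{theo}\label{thm:main}
Suppose that $p\in[1,+\infty[$ and that $K$ satisfies {\rm(H.1)--(H.2)}.
\begin{enumerate}
\item For every $\bK$ and every realization of the graph,
\[
\Err_n\le\cS+\varepsilon_n+C\mathcal D(K_n-K)+\mathcal T,
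\]
where $\cS$ is bounded by Theorems~\ref{thm:p} and~\ref{thm:one}, and $\mathcal T$ by Proposition~\ref{prop:time}.
\item Assume moreover that $K\in L^1(\Omega^2)$, $\bK=P_nK$, $G_\infty<+\infty$ and $\|f\|_{\BV}<+\infty$. Then
\[
\Err_n\le\varepsilon_n+C'\Big((n\rho_n)^{-1/2}+\min\big\{\tau^{1/2}+\|K_n-K\|_\square^{1/2},\ \tau+\|K_n-K\|_{2,1}\big\}\Big)
\]
with probability at least $1-e^{-n}$ if $p>1$, and at least $1-e^{-\sqrt n}$ if $p=1$. The constant $C'$ depends only on $p,T,K,f,g$. In particular, almost surely, the bound holds for all large $n$.
\end{enumerate}
\end{theo}

\begin{proof}
(i) We pass from $I_n\bu^k$ to $u$ in four steps. Replacing $\bu^k$ by $\bv^k$ costs $\cS$. Replacing the projected data by $(f,g)$ costs $\varepsilon_n$, by contraction. Replacing $K_n$ by $K$ costs $C\mathcal D(K_n-K)$, by Proposition~\ref{prop:kernel}. Passing to continuous time costs $\mathcal T$.

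(ii) Use Theorem~\ref{thm:p}(ii), or Theorem~\ref{thm:one}(iii) with $\|K_n\|_1\le\|K\|_1$. Since $g$ is bounded, $E_K(g)<+\infty$ and Proposition~\ref{prop:time}(i) applies. If $\|K_n-K\|_{2,1}$ is finite, then so is $\|K\|_{2,1}$, and Proposition~\ref{prop:time}(ii) applies by Remark~\ref{rem:dom}. The last claim follows from the first Borel--Cantelli lemma.
\end{proof}

\begin{rem}
The hypotheses of the main theorem of \cite{EFE} include $\|K\|_{\infty,2}<+\infty$, $G_r<+\infty$ and $\|f\|_{\BV}<+\infty$. Under them, $\mathcal T=O(\tau)$ by Remark~\ref{rem:dom}, and $G_p<+\infty$. That theorem therefore follows from (i), \eqref{trunc}, Theorem~\ref{thm:p}(i) and Markov's inequality. If $K$ and the bounded data lie in the Lipschitz spaces of order $s$ used there, then (ii) gives, almost surely,
\[
\Err_n=O\big(\tau+n^{-s}+\|(K-\rho_n^{-1})_+\|_2+(n\rho_n)^{-1/2}\big).
\]
\end{rem}

\begin{exe}
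Let $K(x,y)=|x-y|^{-\beta}$ with $\beta\in\,]0,1[$, let $g$ be Lipschitz and let $f=0$. The two terms of \eqref{trunc}, in the norm $\|\cdot\|_{\infty,1}\ge\|\cdot\|_{2,1}$, are $O(n^{\beta-1})$ and $O(\rho_n^{(1-\beta)/\beta})$. So, for every $p\ge1$, almost surely,
\[
\Err_n=O\big(\tau+n^{\beta-1}+\rho_n^{(1-\beta)/\beta}+(n\rho_n)^{-1/2}\big).
\]
The main theorem of \cite{EFE} requires $\beta<1/2$.
\end{exe}

We finally identify the threshold for convergence. No assumption is made on the joint law of the graphs for different $n$.

\begin{theo}\label{thm:limit}
Suppose that $p\in[1,+\infty[$, $g\in L^2(\Omega)$ and $f\in L^1L^2$, and that $\rho_n\to0$ and $\tau\to0$ as $n\to+\infty$.
\begin{enumerate}
\item Assume that $n\rho_n\to+\infty$ and that one of the following holds:
\begin{enumerate}[label=\rm(\alph*)]
\item $K$ is an $L^1$ graphon and $\|I_n\bK-K\|_1\to0$;
\item $K$ satisfies {\rm(H.1)--(H.3)} and $\bK=P_nK$.
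\end{enumerate}
Then $\Err_n\to0$ almost surely. The exceptional null set does not depend on $T$, on the partitions or on the data.
\item Conversely, let $K$ be an $L^1$ graphon and $\bK=P_nK$. Assume that $u$ is not identically equal to $\varphi(t)=g+\int_0^tf$. If $\Err_n\to0$ in probability, then $n\rho_n\to+\infty$.
\end{enumerate}
\end{theo}

\begin{proof}
(i) Almost surely, the event of Theorem~\ref{thm:p}(ii), or of Theorem~\ref{thm:one}(ii), occurs for all large $n$. Fix such a realization. By contraction and density, it is enough to treat Lipschitz $g$ and bounded $f$. Then $\cS\to0$ and $\varepsilon_n\to0$.

In case (a), we have
\[
\|K_n-K\|_\square\le\|I_n\bK-K\|_1+\|(K-\rho_n^{-1})_+\|_1\to0,
\]
and we conclude by Theorem~\ref{thm:main}(i) and Proposition~\ref{prop:time}(i).

In case (b), we show that $E_{K_n}$ converges to $E_K$ in the sense of Mosco. Let $w_n\rightharpoonup w$ in $L^2(\Omega)$. Fix $L>0$ and put $K^L=\min(K,L)$. For large $n$ we have $K_n\ge I_nP_nK^L$, and $I_nP_nK^L\to K^L$ in $L^2(\Omega^2)$. By convexity, with $\Psi(0)=0$,
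\[
2E_{K_n}(w_n)\ge\int_{\{|\nabla w|\le L\}}I_nP_nK^L\Big(\frac{|\nabla w|^p}p+\Psi(\nabla w)\nabla(w_n-w)\Big)\longrightarrow\frac1p\int_{\{|\nabla w|\le L\}}K^L|\nabla w|^p .
\]
Letting $L\to+\infty$ gives $\liminf_nE_{K_n}(w_n)\ge E_K(w)$.

Now let $w$ be Lipschitz. The cells $(i,j)$ with $|i-j|\le1$ contribute $O(n^{-p}/(n\rho_n))$ to $E_{K_n}(w)$. The contribution of the other cells is at most $\frac1{2p}\int K\,I_nP_n(|\nabla w|^p)$, the integral being taken over these cells. There $I_nP_n(|\nabla w|^p)\le(3\,\mathrm{Lip}(w)|x-y|)^p$. By (H.2) and dominated convergence,
\[
\limsup_nE_{K_n}(w)\le E_K(w).
\]
By (H.3) and a diagonal argument, every $w\in L^2(\Omega)$ then has a recovery sequence.

Mosco convergence implies strong convergence of the resolvents \cite[Theorem~3.26]{Attouch}. This in turn implies that the solutions of \eqref{P} with kernels $K_n$ and data $(f,g)$ converge to $u$ in $C([0,T];L^2(\Omega))$ \cite[Th\'eor\`eme~3.16]{Brezis}. Since $E_{K_n}(g)$ is bounded, Proposition~\ref{prop:time}(i) and contraction show that the distance from these solutions to $I_n\bv^k$ tends to $0$. Together with $\cS\to0$, this proves the claim.

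(ii) Suppose that $n\rho_n\le D$ along a subsequence, and choose $t>0$ with $u(t)\ne\varphi(t)$. Let $d_K(x)=\int_\Omega K(x,y)\,dy$. The number of vertices $i$ having $\pi_{ij}>1/2$ for some $j$ is at most
\[
2\sum_{i,j}\pi_{ij}\one_{\{\pi_{ij}>1/2\}}\le2Dn\int_{\{I_nP_nK>n/(2D)\}}I_nP_nK=o(n),
\]
by uniform integrability. Any other vertex $i$ is isolated with probability at least
\[
\exp\Big(-2\sum_j\pi_{ij}\Big)\ge\exp\big(-2D(P_nd_K)_i\big).
\]
At an isolated vertex, $\bu_i^k=(P_n\varphi(t_k))_i$. Take $k$ with $t\in\,]t_{k-1},t_k]$. Then $I_nP_n\varphi(t_k)\to\varphi(t)$ in $L^2$ and $I_nP_nd_K\to d_K$ in $L^1$. By Fatou's lemma, along the subsequence,
\[
\liminf\EE\,\Err_n^2\ge\int_\Omega e^{-2Dd_K}|\varphi(t)-u(t)|^2>0 .
\]
As $\Err_n\le2G_2$, this rules out convergence in probability.
\end{proof}

\begin{rem}
Our optimality statements concern the sampling error and the threshold $n\rho_n\to+\infty$. We make no such claim for the term $\mathcal D$. If the weights are $\bK_{ij}=K(x_i,x_j)$ with random nodes $x_i$, Theorems~\ref{thm:p} and~\ref{thm:one} apply conditionally on the nodes, but we have not estimated the additional error due to the nodes themselves.
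\end{rem}

\end{document}
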